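\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Wp}{W^{1,p}_0(\Omega)}
\newcommand{\Wd}{W^{-1,p'}(\Omega)}
\newcommand{\dx}{\,\mathrm d x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short existence proof for noncoercive equations]
{A short existence proof for noncoercive quasilinear equations
with singular lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Farroni, Greco,
Moscariello and Zecca for noncoercive quasilinear Dirichlet problems with a
coefficient in weak-$L^N$. The problem is solved, as a variational
inequality, on a ball of the energy space, and two test functions show that
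the constraint is inactive if the ball is large. Brouwer's theorem is the
only existence result used. Strict monotonicity is not needed, and the
obstacle problem is covered as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, let $1<p<N$, and let
$A\colon\Omega\times\R\times\R^N\to\R^N$ be a Carath\'eodory vector field.
We suppose that, for a.e.\ $x\in\Omega$, all $s\in\R$ and all
$\xi,\eta\in\R^N$,
\begin{gather}
A(x,s,\xi)\cdot\xi\geqslant\alpha|\xi|^p-\big(b(x)|s|\big)^p-\varphi(x)^p,
\label{coer}\\
|A(x,s,\xi)|\leqslant\beta|\xi|^{p-1}+\big(b(x)|s|\big)^{p-1}
+\varphi(x)^{p-1},\label{growth}\\
\big(A(x,s,\xi)-A(x,s,\eta)\big)\cdot(\xi-\eta)\geqslant0.\label{mon}
\end{gather}
Here $\alpha,\beta>0$, and the functions $b\in L^{N,\infty}(\Omega)$ and
$\varphi\in L^p(\Omega)$ are nonnegative. For $\Phi\in\Wd$, a solution of
the Dirichlet problem
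\begin{equation}\label{dir}
-\Div A(x,u,\nabla u)=\Phi,\qquad u\in\Wp,
\end{equation}
is a function $u\in\Wp$ satisfying
\[
\int_\Omega A(x,u,\nabla u)\cdot\nabla w\dx=\langle\Phi,w\rangle
\qquad\forall w\in\Wp.
\]
A typical field is $A(x,s,\xi)=|\xi|^{p-2}\xi+B(x)|s|^{p-2}s$ with
$|B|\leqslant b^{p-1}$.

Two obstructions keep Problem~\eqref{dir} outside the classical theory of
Leray and Lions \cite{LL}. The operator need not be coercive, and the map
$u\mapsto bu$ from $\Wp$ to $L^p(\Omega)$ need not be compact. For linear
equations with $b\in L^N(\Omega)$ only the first one occurs, and it was
overcome in \cite{D,Bo09}. Linear equations with coefficients in
$L^{N,\infty}(\Omega)$ were treated in \cite{GGM}, under a bound on their
distance from $L^\infty(\Omega)$. The general result is due to Farroni,
Greco, Moscariello and Zecca \cite[Theorem~1.1]{FGMZ}.

\begin{theorem}\label{main}
Assume \eqref{coer}, \eqref{growth}, \eqref{mon} and
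\begin{equation}\label{small}
\dist_{L^{N,\infty}}\big(b,L^\infty(\Omega)\big)
<\frac{\alpha^{1/p}}{S_{N,p}},
\end{equation}
where $S_{N,p}$ is the constant in Theorem~\ref{sob}. Then
Problem~\eqref{dir} has a solution for every $\Phi\in\Wd$.
\end{theorem}

The threshold in \eqref{small} is exactly that of \cite{FGMZ}, where in
addition the inequality in \eqref{mon} is required to be strict for
$\xi\ne\eta$. Condition \eqref{small} is automatic for $b\in L^N(\Omega)$,
but it cannot be dropped in general \cite[Example~1]{FGMZ}.

\medskip

The proof in \cite{FGMZ} has several layers. For bounded $b$, the variable
$s$ is frozen, the frozen problem is solved by the Leray--Lions theorem, its
solution is shown to depend continuously on the data, and the
Leray--Schauder theorem is applied. The a priori bound comes from a
compactness lemma proved by contradiction. A general $b$ is then reached by
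truncation, through the a.e.\ convergence of the gradients. The anisotropic
version in \cite{DFZ} also relies on successive approximations and on an
argument by contradiction.

Our purpose is to give a proof with none of these steps. It rests on two
observations.

The first is that, by \eqref{small}, the term $(b|u|)^p$ is controlled by
$\alpha|\nabla u|^p$ for functions that vanish outside a set of small measure
(Lemma~\ref{hardy}). Hence, when a weakly convergent sequence concentrates,
the concentrating part contributes with a favourable sign
(Lemma~\ref{lsc}). No compactness of $u\mapsto bu$ is needed, and the
variational inequality for $A$ itself can be solved on any bounded closed
convex set.

The second is that a ball of $\Wp$ centred at the origin is stable under
$u\mapsto u-\gamma(u)$, whenever $\gamma(0)=0$ and
$0\leqslant\gamma'\leqslant1$. Thus the nonlinear test functions $\gamma(u)$
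remain available for the problem constrained to a ball. Two of them give an
explicit bound that does not depend on the radius, and so the constraint is
inactive on a large ball.

\medskip

The individual tools are known. The estimate of $\log(1+|u|)$, and its use to
make a superlevel set of $u$ small, come from Droniou \cite{D} and Boccardo
\cite{Bo09}. The finite-dimensional scheme with Minty's trick, and the
restriction to a large ball, are classical \cite{M,HS,KS}. In that scheme
Lemma~\ref{lsc} plays the role of Brezis' pseudomonotonicity \cite{Br}.
Treating separately the set where $u_n$ is far from its limit is an idea
familiar from Boccardo and Murat \cite{BM}, and it is combined with Minty's
trick in \cite{Bo02}. A variational relative of Lemma~\ref{lsc} is the lower
semicontinuity of functionals with a Hardy potential \cite{Mo}. The splitting
of $b$ in Lemma~\ref{hardy} is the one used in \cite{GGM,FGMZ}.

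\medskip

After the preliminaries, we prove Lemma~\ref{lsc} in Section~\ref{sec:lsc}
and Theorem~\ref{main} in Section~\ref{sec:proof}. In Section~\ref{sec:obs}
the same argument is applied to the obstacle problem.

\section{Preliminaries}

\subsection{Notation and function spaces}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and we give $\Wp$ the
norm $\|\nabla w\|_p$. Let $p'=p/(p-1)$ and $p^*=Np/(N-p)$, and let $f^*$ be
the decreasing rearrangement of $|f|$. The Lorentz quasinorms we need,
normalized as in \cite{FGMZ}, are
\[
\|f\|_{N,\infty}=\sup_{t>0}t^{1/N}f^*(t),\qquad
\|w\|_{p^*,p}^p=\int_0^\infty t^{-p/N}w^*(t)^p\,\mathrm dt .
\]
The distance in \eqref{small} is the infimum of $\|b-g\|_{N,\infty}$ over
$g\in L^\infty(\Omega)$. Note that $\|\chi_E\|_{N,\infty}=|E|^{1/N}$, and
that $b\in L^p(\Omega)$ because $p<N$ and $|\Omega|<\infty$.

\begin{theorem}[\cite{O,A}]\label{sob}
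There is a constant $S_{N,p}$ such that
$\|w\|_{p^*,p}\leqslant S_{N,p}\|\nabla w\|_p$ for all $w\in\Wp$.
\end{theorem}

Together with the Hardy--Littlewood inequality
$\|fw\|_p^p\leqslant\int_0^\infty(f^*w^*)^p\,\mathrm dt$, this gives
\begin{equation}\label{HS}
\|fw\|_p\leqslant S_{N,p}\|f\|_{N,\infty}\|\nabla w\|_p
\qquad\forall f\in L^{N,\infty}(\Omega),\ w\in\Wp.
\end{equation}
In particular $u\mapsto bu$ is a bounded linear map from $\Wp$ to
$L^p(\Omega)$. By \eqref{growth} and the usual dominated convergence argument
along subsequences, the map
\begin{equation}\label{nem}
(u,v)\in\Wp\times\Wp\ \longmapsto\ A(x,u,\nabla v)\in L^{p'}(\Omega,\R^N)
\end{equation}
is therefore continuous, and bounded on bounded sets.

\subsection{A version of Brouwer's fixed point theorem}
The next statement is due to Hartman and Stampacchia \cite{HS}; see also
\cite[Chapter~I, Theorem~3.1]{KS}.

\begin{theorem}\label{brouwer}
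Let $C$ be a nonempty compact convex subset of a finite-dimensional normed
space $X$, and let $G\colon C\to X'$ be continuous. Then some $y\in C$
satisfies $\langle G(y),z-y\rangle\geqslant0$ for all $z\in C$.
\end{theorem}

Indeed, after identifying $X$ and $X'$ with $\R^m$, one takes a fixed point
of $y\mapsto P_C(y-G(y))$, where $P_C$ is the projection onto $C$.

\subsection{An elementary lemma}
From now on \eqref{coer}, \eqref{growth}, \eqref{mon} and \eqref{small} are
assumed. The last of these is used only through the following inequality.

\begin{lemma}\label{hardy}
There are $\delta>0$ and $0\leqslant\kappa<\alpha^{1/p}$ such that
\[
\|bw\|_p\leqslant\kappa\|\nabla w\|_p
\qquad\text{for all $w\in\Wp$ with $|\{w\ne0\}|\leqslant\delta$.}
\]
\end{lemma}

\begin{proof}
By \eqref{small} we can choose first $g\in L^\infty(\Omega)$ and then
$\delta>0$ so that
\[
\kappa:=S_{N,p}\big(\|b-g\|_{N,\infty}+\|g\|_\infty\,\delta^{1/N}\big)
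<\alpha^{1/p}.
\]
With $E=\{w\ne0\}$ we have
$\|bw\|_p\leqslant\|(b-g)w\|_p+\|g\|_\infty\|\chi_Ew\|_p$. Apply \eqref{HS}
to both terms.
\end{proof}

\section{A lower semicontinuity result}\label{sec:lsc}

The only passage to a weak limit in this paper is based on the next lemma.

\begin{lemma}\label{lsc}
Let $u_n\to u$ weakly in $\Wp$ and a.e.\ in $\Omega$. Then, for every
$v\in\Wp$,
\[
\liminf_{n\to\infty}\int_\Omega A(x,u_n,\nabla u_n)\cdot\nabla(u_n-v)\dx
\geqslant\int_\Omega A(x,u,\nabla v)\cdot\nabla(u-v)\dx .
\]
\end{lemma}

\begin{proof}
Put $a_n=A(x,u_n,\nabla u_n)$, a bounded sequence in $L^{p'}$, and
\[
E_n=\{|u_n|>|u|+1\}.
\]
Since $\chi_{E_n}\to0$ a.e., we have $|E_n|\to0$, and
$\|f\|_{L^p(E_n)}\to0$ for each fixed $f\in L^p$.

\emph{Outside $E_n$ we use monotonicity.} The fields
$\chi_{\Omega\setminus E_n}A(x,u_n,\nabla v)$ converge to $A(x,u,\nabla v)$
a.e. They also converge in $L^{p'}$, since by \eqref{growth} they are
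dominated by $\beta|\nabla v|^{p-1}+(b|u|+b)^{p-1}+\varphi^{p-1}\in L^{p'}$.
As $\nabla u_n\rightharpoonup\nabla u$ in $L^p$, condition \eqref{mon} gives
\begin{equation}\label{good}
\begin{split}
\int_{\Omega\setminus E_n}a_n\cdot\nabla(u_n-v)\dx
&\geqslant\int_{\Omega\setminus E_n}A(x,u_n,\nabla v)\cdot\nabla(u_n-v)\dx\\
&=\int_\Omega A(x,u,\nabla v)\cdot\nabla(u-v)\dx+o(1).
\end{split}
\end{equation}

\emph{On $E_n$ we use coercivity.} The function $w_n=(|u_n|-|u|-1)^+$ belongs
to $\Wp$, vanishes outside $E_n$, and satisfies
$|\nabla w_n|\leqslant(|\nabla u_n|+|\nabla u|)\chi_{E_n}$. For large $n$,
Lemma~\ref{hardy} applies to $w_n$, whence
\[
\|bu_n\|_{L^p(E_n)}\leqslant\|bw_n\|_p+\|b(|u|+1)\|_{L^p(E_n)}
\leqslant\kappa\|\nabla u_n\|_{L^p(E_n)}+o(1).
\]
These norms are bounded, so the error remains $o(1)$ when we take $p$-th
powers. Moreover $\int_{E_n}\varphi^p\dx\to0$ and, by H\"older's inequality,
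$\int_{E_n}a_n\cdot\nabla v\dx\to0$. Hence \eqref{coer} yields
\begin{equation}\label{bad}
\int_{E_n}a_n\cdot\nabla(u_n-v)\dx
\geqslant(\alpha-\kappa^p)\int_{E_n}|\nabla u_n|^p\dx+o(1).
\end{equation}
Since $\kappa^p<\alpha$, the lemma follows by adding \eqref{good} and
\eqref{bad}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that $\Phi=0$. Indeed, write $\Phi=-\Div F$ with
$F\in L^{p'}(\Omega,\R^N)$, and fix $0<\tilde\alpha<\alpha$ for which
\eqref{small} still holds. By Young's inequality, the field
$A(x,s,\xi)-F(x)$ satisfies \eqref{coer}--\eqref{mon} with $\tilde\alpha$ in
place of $\alpha$ and $c\,(\varphi+|F|^{1/(p-1)})\in L^p(\Omega)$ in place of
$\varphi$, for a large constant $c$. We work with this field and keep the old
notation.

\subsection{The problem on a bounded convex set}

\begin{proposition}\label{prop}
Every nonempty bounded closed convex set $K\subset\Wp$ contains a function
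$u$ such that
\begin{equation}\label{VI}
\int_\Omega A(x,u,\nabla u)\cdot\nabla(v-u)\dx\geqslant0
\qquad\forall v\in K.
\end{equation}
\end{proposition}

\begin{proof}
Let $\{v_j\}$ be a dense sequence in $K$. By Theorem~\ref{brouwer} and the
continuity of \eqref{nem}, the convex hull of $v_1,\dots,v_n$ contains a
function $u_n$ with
\[
\int_\Omega A(x,u_n,\nabla u_n)\cdot\nabla(u_n-v_j)\dx\leqslant0,
\qquad j=1,\dots,n.
\]
By reflexivity and Rellich's theorem, a subsequence of $\{u_n\}$ converges
weakly and a.e.\ to some $u$, and $u\in K$ because $K$ is weakly closed.
Lemma~\ref{lsc} gives
\[
\int_\Omega A(x,u,\nabla v)\cdot\nabla(v-u)\dx\geqslant0
\]
for each $v=v_j$, and hence, by continuity, for all $v\in K$. Replace $v$ by
$u+t(v-u)$ with $0<t<1$, divide by $t$, and let $t\to0$. This gives
\eqref{VI}.
\end{proof}

\subsection{The a priori estimate}\label{sec:est}
Let $R>0$, and let $u$ solve \eqref{VI} on the ball
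\[
K=B_R:=\{v\in\Wp:\|\nabla v\|_p\leqslant R\}.
\]
Given a continuous function $h\colon\R\to[0,1]$, set
\begin{equation}\label{test}
v=u-\gamma(u),\qquad\text{where}\quad\gamma(s)=\int_0^sh(t)\,\mathrm dt .
\end{equation}
Then $\nabla v=(1-h(u))\nabla u$, so $v\in B_R$. Inserting $v$ in \eqref{VI}
we find $\int_\Omega h(u)A(x,u,\nabla u)\cdot\nabla u\dx\leqslant0$, and by
\eqref{coer}
\begin{equation}\label{energy}
\alpha\int_\Omega h(u)|\nabla u|^p\dx
\leqslant\int_\Omega h(u)\big(b^p|u|^p+\varphi^p\big)\dx .
\end{equation}

We first take $h(s)=(1+|s|)^{-p}$ and obtain
\[
\alpha\|\nabla\log(1+|u|)\|_p^p\leqslant\|b\|_p^p+\|\varphi\|_p^p .
\]
By Chebyshev's inequality and \eqref{HS} with $f=1$, for all $k>0$,
\[
|\{|u|>k\}|\leqslant
\frac{S_{N,p}^p\,|\Omega|^{p/N}\big(\|b\|_p^p+\|\varphi\|_p^p\big)}
{\alpha\,[\log(1+k)]^p}.
\]
Fix $k$ so that the right-hand side is at most $\delta$. This choice depends
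neither on $R$ nor on $u$.

We now take $h=1$. Since $|u|\leqslant k+(|u|-k)^+$, and Lemma~\ref{hardy}
applies to $(|u|-k)^+$, we get
\[
\alpha^{1/p}\|\nabla u\|_p\leqslant\|bu\|_p+\|\varphi\|_p
\leqslant k\|b\|_p+\kappa\|\nabla u\|_p+\|\varphi\|_p .
\]
Therefore
\begin{equation}\label{M}
\|\nabla u\|_p\leqslant M:=\frac{k\|b\|_p+\|\varphi\|_p}{\alpha^{1/p}-\kappa},
\end{equation}
and $M$ is independent of $R$.

\subsection{Removing the constraint}
Choose $R=M+1$, and let $u$ be given by Proposition~\ref{prop} with $K=B_R$.
By \eqref{M}, both $u+w$ and $u-w$ lie in $B_R$ for every $w\in B_1$. So
\eqref{VI} gives
\[
\int_\Omega A(x,u,\nabla u)\cdot\nabla w\dx=0
\]
for all $w\in B_1$, and hence for all $w\in\Wp$. Theorem~\ref{main} is
proved.\qed

\section{The obstacle problem}\label{sec:obs}

For a measurable function $\psi\colon\Omega\to[-\infty,0]$, let
\[
\mathcal K_\psi=\{w\in\Wp:w\geqslant\psi\text{ a.e.\ in }\Omega\}.
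\]
This set is closed and convex, and it contains $0$. We recover
\cite[Theorem~5.1]{FGMZ}, again without strict monotonicity.

\begin{theorem}
Assume \eqref{coer}, \eqref{growth}, \eqref{mon} and \eqref{small}. For every
$\Phi\in\Wd$ there exists $u\in\mathcal K_\psi$ such that
\[
\int_\Omega A(x,u,\nabla u)\cdot\nabla(w-u)\dx\geqslant\langle\Phi,w-u\rangle
\qquad\forall w\in\mathcal K_\psi .
\]
\end{theorem}

\begin{proof}
Reduce to $\Phi=0$ as in Section~\ref{sec:proof}, and let $u$ solve
\eqref{VI} on $K=\mathcal K_\psi\cap B_{M+1}$, with $M$ as in \eqref{M}. The
function $v$ in \eqref{test} lies pointwise between $0$ and $u$. Thus
$v\geqslant\min\{u,0\}\geqslant\psi$, and $v\in K$. Consequently
\eqref{energy} holds, and Subsection~\ref{sec:est} gives
$\|\nabla u\|_p\leqslant M$. If $w\in\mathcal K_\psi$, then $u+t(w-u)\in K$
for small $t>0$. Inserting this function in \eqref{VI} and dividing by $t$
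completes the proof.
\end{proof}

\end{document}
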